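\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ub}{\underline{b}}
\newcommand{\ob}{\overline{b}}

\begin{document}

\title{Steady hydrodynamic model of semiconductors with sonic boundary and arbitrary relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the steady states of the isothermal Euler--Poisson equations for semiconductors with sonic boundary and a bounded measurable subsonic doping profile $b$. For every relaxation time $\tau>0$ and every $x_0\in(0,1)$ there is a transonic solution with transition at $x_0$. Earlier constructions required $\tau$ to be very large or very small. If $\tau\le1$ or $8\tau^2(\inf b-1)>1$, and hence for all $\tau$ if $\inf b\ge 9/8$, this solution is unique, and so is the interior supersonic solution. In this range a single critical time $\tau_c(x_0)$ separates continuous transitions from shocks. For constant $b>1$, $C^1$ transonic solutions exist if and only if $8\tau^2(b-1)\le1$. Uniqueness is false in general: for nearly sonic doping, a shock and a continuous transition can occur at the same point. Moreover, for large $\tau$ the supersonic solution is unique if $b\ge1+e^{-\kappa\tau}$ with $\kappa<1$, whereas there are at least three if $b\le 1+e^{-\kappa\tau}$ with $\kappa>1$. The proofs combine shooting, a maximum principle adapted to the jump conditions, and a Riccati equation.

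\medskip
\noindent\textbf{Keywords}: Euler--Poisson equations, sonic boundary, transonic shock, smooth transonic solution, uniqueness, critical relaxation time.

\noindent\textbf{AMS Subject Classification}: 35Q35, 76H05, 35J70, 34B15.
\end{abstract}

\tableofcontents

\section{Introduction}

In the hydrodynamic model of semiconductors \cite{B}, the electron density $\rho$, the velocity $u$ and the electric field $E$ of an isothermal flow obey
\[
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+T\rho)_x=\rho E-\frac{\rho u}{\tau},\qquad E_x=\rho-b(x).
\]
The constant $\tau>0$ is the relaxation time and $b$ is the doping profile. Following Li, Mei, Zhang and Zhang \cite{LMZZ}, we take the temperature $T$ and the current $\rho u$ equal to $1$ and study steady states with sonic boundary:
\begin{equation}\label{EP}
\Big(1-\frac1{\rho^2}\Big)\rho_x=\rho E-\frac1\tau,\qquad E_x=\rho-b(x),\qquad \rho(0)=\rho(1)=1 .
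\end{equation}
The flow is subsonic where $\rho>1$ and supersonic where $\rho<1$. We assume $b\in L^\infty(0,1)$ and write $\ub$, $\ob$ for its essential infimum and supremum. Put
\[
\alpha=\frac1\tau,\quad u=\frac1\rho,\quad P=E-\alpha,\quad H(u)=\frac{u^2-1}2-\ln u,\quad a(u)=H'(u)=u-\frac1u .
\]
The function $w=H(u)$ is nonnegative and vanishes only in the sonic state. The differential equations in \eqref{EP} become
\begin{equation}\label{S}
w_x=P-\alpha(u-1),\qquad P_x=\frac1u-b .
\end{equation}

\begin{definition}
An \emph{arc} is a solution of \eqref{S} on a compact interval with $u>0$ continuous, $w\in C^1$ and $P$ Lipschitz, such that either $u\ge1$ throughout (a supersonic arc) or $u\le 1$ throughout (a subsonic arc). An \emph{interior supersonic} (\emph{subsonic}) \emph{solution} of \eqref{EP} is a supersonic (subsonic) arc on $[0,1]$ with $\rho(0)=\rho(1)=1$.
\end{definition}

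These are the weak solutions of \cite{LMZZ}. Indeed, for $\rho$ on one side of $1$, the condition $(\rho-1)^2\in H^1$ is equivalent to $w\in H^1$, and the weak formulation says that $(w_x+\alpha u)_x=\rho-b$.

\begin{definition}
A \emph{transonic solution with transition point} $x_0\in(0,1)$ consists of a supersonic arc on $[0,x_0]$ and a subsonic arc on $[x_0,1]$ with $\rho(0)=\rho(1)=1$ and the Rankine--Hugoniot conditions
\[
\rho(x_0^-)\rho(x_0^+)=1,\qquad E(x_0^-)=E(x_0^+).
\]
It is a \emph{shock solution} if $\rho(x_0^-)<1$, and \emph{continuous} otherwise. It is a \emph{$C^1$ transonic solution} if $\rho\in C^1(0,1)$.
\end{definition}

For non-sonic boundary data, subsonic flows were constructed by Degond and Markowich \cite{DM}, supersonic flows with large current by Peng and Violet \cite{PV}, and transonic flows by Ascher et al.\ \cite{AMPS} and Gamba \cite{G}. For $\tau=\infty$, transonic shocks were analysed by Luo and Xin \cite{LX} and by Luo, Rauch, Xie and Xin \cite{LRXX}.

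Problem \eqref{EP} was introduced in \cite{LMZZ}. For $\ub>1$, Theorem 1.1 of that paper gives a unique interior subsonic solution and at least one interior supersonic solution. It gives infinitely many shock solutions if $\tau\gg1$ and $\ob-\ub\ll1$. It also gives infinitely many $C^1$ transonic solutions, and no shock solution, if $\tau\ll1$ and $b$ is constant. Chen, Mei, Zhang and Zhang treated transonic doping \cite{CMZZ20} and radial flows \cite{CMZZ22}. In the radial case they found shocks for large $\tau$, and $C^1$ solutions for small $\tau$ and continuous doping. Wei, Mei, Zhang and Zhang \cite{WMZZ} studied the trajectories through the sonic point. For subsonic doping they showed that weak damping excludes continuous transitions and strong damping produces smooth ones. Structural stability is studied in \cite{FHM,FMZ}, and the regularity of the subsonic solution in \cite{SLi}.

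To our knowledge, these works leave open the existence of transonic solutions of \eqref{EP} for intermediate $\tau$, their number, and the uniqueness of the supersonic solution. Our results on these questions are as follows.

\begin{theorem}[Case of subsonic doping profile]\label{main1}
Let $b\in L^\infty(0,1)$ and $\ub>1$.
\begin{enumerate}
\item For every $\tau>0$ and every $x_0\in(0,1)$, problem \eqref{EP} has a transonic solution with transition point $x_0$.
\item Assume that
\begin{equation}\label{U}
\tau\le1\qquad\text{or}\qquad 8\tau^2(\ub-1)>1 .
\end{equation}
Then there is exactly one such solution for each $x_0$, and exactly one interior supersonic solution. If $\ub\ge9/8$, condition \eqref{U} holds for all $\tau>0$.
\item For each $x_0$ there is a number $\tau_c=\tau_c(x_0,b)$ with
\[
\frac1{\ob+1}\le\tau_c\le\min\Big\{1,\frac1{\sqrt{8(\ub-1)}}\Big\}
\]
such that, under \eqref{U}, the solution with transition point $x_0$ is continuous for $\tau\le\tau_c$ and is a shock solution for $\tau>\tau_c$. If $\tau<\tau_c$ and $b$ is continuous at $x_0$, it is a $C^1$ transonic solution, and
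\begin{equation}\label{slope}
\rho_x(x_0)=\tfrac14\Big(\alpha-\sqrt{\alpha^2-8(b(x_0)-1)}\Big).
\end{equation}
\item If $b>1$ is constant, a $C^1$ transonic solution exists if and only if $8\tau^2(b-1)\le1$. In that case there are infinitely many.
\end{enumerate}
\end{theorem}

It is natural to expect that Part 2 holds without \eqref{U}. It does not.

\begin{theorem}[Case of nearly sonic doping profile]\label{main2}
Let $b\in L^\infty(0,1)$ and $\ub>1$.
\begin{enumerate}
\item If $\tau>15$ and $16\tau^2(\ob-1)<e^{-30}$, then every $x_0$ in the nonempty range
\[
\frac{15}\tau<x_0<\min\Big\{1,\ \frac1{2\tau}\ln\frac1{16\tau^2(\ob-1)}\Big\}
\]
is the transition point of both a continuous solution and a shock solution.
\item For each $\kappa>0$ with $\kappa\neq1$ there is $\tau_\kappa$, independent of $b$, such that the following holds for $\tau\ge\tau_\kappa$. If $\kappa<1$ and $\ub\ge1+e^{-\kappa\tau}$, the interior supersonic solution is unique. If $\kappa>1$ and $\ob\le1+e^{-\kappa\tau}$, there are at least three interior supersonic solutions.
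\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 of Theorem \ref{main2} shows that, for transonic solutions, condition \eqref{U} is optimal up to the values of its two constants. The bounds on $\tau_c$ cannot be improved in general, since for $b\equiv3$ they give $\tau_c=1/4$ for all $x_0$.
\end{remark}

\begin{remark}
The discriminant $\alpha^2-8(b-1)$ and the slope \eqref{slope} come from the local analysis at the sonic point; see \cite{LMZZ,WMZZ,FHM}. We do not claim the necessity in Part 4 of Theorem \ref{main1} as new. The new point there is that this local condition suffices for the boundary value problem, for every $b>1$ and including equality. Joining two sonic-to-sonic arcs to obtain a smooth solution is an idea of \cite{LMZZ}. The variable $w$ is used in \cite{SLi}, and the quotient $\sigma$ of Section \ref{sec:type} in \cite{FHM,FMZ}. Our barriers for $\sigma$ are modelled on those for the minimal speed of Fisher--KPP fronts \cite{HR}.
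\end{remark}

Section 2 proves Theorem \ref{main1} and Section 3 proves Theorem \ref{main2}. Section 4 contains a consequence for supersonic doping and describes what remains open.

\section{The case of subsonic doping profile}

In Sections 2 and 3 we write $\beta=\ub-1>0$ and extend $b$ by $\ub$ for $x>1$. A \emph{left arc} is a supersonic arc on some $[0,\ell]$ with $u(0)=1$. A \emph{right arc} is a subsonic arc on some $[\ell,1]$ with $u(1)=1$. In both cases $\ell$ is called the \emph{inner end}. Where $u\ne1$, the function $q=u_x$ is locally Lipschitz and satisfies
\begin{equation}\label{q}
q_x+f(x,u,q)=0,\qquad f=\frac{a'(u)q^2+\alpha q+b(x)-1/u}{a(u)} .
\end{equation}

\subsection{Transonic solutions with prescribed transition point}

\begin{lemma}\label{sonic}
Consider an arc on $[c,d]$ with $u(x_1)=1$.
\begin{enumerate}
\item[(i)] If the arc is supersonic, then $P(x_1)>0$ when $x_1<d$, and $P(x_1)\le0$ when $x_1>c$.
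\item[(ii)] If it is subsonic, then $P(x_1)\ge0$ when $x_1<d$, and $P(x_1)<0$ when $x_1>c$.
\end{enumerate}
In particular, every arc has $u\neq1$ on $(c,d)$. On a supersonic arc, $u_x$ has at most one zero in $(c,d)$, where it changes from positive to negative, and $w$ is concave where $u_x>0$.
\end{lemma}

\begin{proof}
The weak inequalities follow from $w\ge0=w(x_1)$ and $w_x(x_1)=P(x_1)$. Suppose $P(x_1)=0$. Near $x_1$ the function $P$ is strictly decreasing. In case (i) this gives $w_x\le P<0$ to the right of $x_1$. In case (ii) it gives $w_x\ge P>0$ to the left of $x_1$. Both contradict $w\ge0$.

On a supersonic arc $b-1/u\ge\beta$, so by \eqref{q} $q$ is strictly decreasing near each of its zeros. Also $w_{xx}=1/u-b-\alpha q<0$ where $q>0$.
\end{proof}

\begin{remark}
By Lemma \ref{sonic} a flow cannot pass continuously from a subsonic to a supersonic arc. The entropy condition forbids a jump in that direction. So the solutions in Definitions 1.1 and 1.2 are the only entropy solutions made of finitely many arcs.
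\end{remark}

Let $U(w)\ge1$ be the inverse of $H|_{[1,\infty)}$, extended by $U=1$ for $w\le0$. For $p>0$ consider
\begin{equation}\label{shoot}
w_x=P-\alpha(U(w)-1),\qquad P_x=\frac1{U(w)}-b,\qquad (w,P)(0)=(0,p).
\end{equation}

\begin{lemma}\label{left}
Problem \eqref{shoot} has a unique solution $(w,P)(x;p)$ on $[0,\infty)$, which depends continuously on $p$. The function $w$ has a single positive zero $L(p)$, is positive before it and negative after it. Moreover:
\begin{enumerate}
\item[(i)] $L$ is continuous, and $p/\ob\le L(p)\le 2p/\beta$;
\item[(ii)] $N(p)=\max_x U(w(x;p))-1$ is continuous, with $N(0^+)=0$ and $N(\infty)=\infty$;
\item[(iii)] the left arcs are exactly the restrictions of these solutions to $[0,\ell]$ with $\ell\le L(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right side is continuous in $(w,P)$ and has at most linear growth, so a global solution exists. Let $\delta$ denote the difference between two solutions. Since $U$ is nondecreasing and $U\ge1$,
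\[
|\delta w|_x\le|\delta P|-\alpha|\delta U|,\qquad |\delta P|_x\le|\delta U| .
\]
Hence $(|\delta P|+\tau|\delta w|)_x\le\tau|\delta P|$. Gronwall's inequality gives uniqueness and continuous dependence.

We have $w>0$ for small $x>0$, and $w_x\le P\le p-\beta x$. So there is a first zero $L\le2p/\beta$. There $P(L)=w_x(L)\le0$, which forces $L\ge p/\ob$. For $x>L$ we have $w_x\le P<0$. This change of sign makes $L$ continuous.

Part (ii) follows from $w\le p^2/(2\beta)$ and $H(1+N)\ge w(1)\ge p-\ob-\alpha N$. Part (iii) follows from Lemma \ref{sonic}(i) and uniqueness.
\end{proof}

In particular $L$ takes every positive value, so an interior supersonic solution exists.

\begin{lemma}\label{right}
Fix $x_0\in[0,1)$. For each $r\ge1$ there is exactly one right arc on $[x_0,1]$ with $\rho(x_0)=r$. The value $P_+(r)=P(x_0)$ on this arc is continuous and strictly decreasing in $r$, and $P_+(1)\ge0$.
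\end{lemma}

\begin{proof}
Fix $M>\ob$. Let $R(w)$ be the inverse of $\rho\mapsto H(1/\rho)$ on $[1,M]$, extended by the constants $1$ and $M$. With $y=1-x$ and $Q=-P$, consider on $[0,Y]$, $Y=1-x_0$,
\[
w_y=Q-\alpha\Big(1-\frac1{R(w)}\Big),\qquad Q_y=R(w)-b,\qquad (w,Q)(0)=(0,\lambda),\quad\lambda\ge0 .
\]
Since $|\delta R|\le M^2|\delta(1/R)|$, Gronwall's inequality for $|\delta Q|+M^2\tau|\delta w|$ gives uniqueness and continuous dependence, as before.

Suppose $\delta\lambda>0$. Then $\delta w>0$ for small $y$, and $\delta Q\ge\delta\lambda$ as long as $\delta w\geq0$. At a first zero of $\delta w$ we would have $(\delta w)_y=\delta Q>0$, which is impossible. So $w(Y)$ and $Q(Y)$ are strictly increasing in $\lambda$.

If $w(y_1)=0$ and $Q(y_1)\le0$, then $Q$ decreases near $y_1$ and $w_y\le Q$, so $w<0$ for all $y>y_1$. In particular $w(Y)<0$ for $\lambda=0$. Also $w(Y)\to\infty$ as $\lambda\to\infty$. Hence for $r\in[1,M]$ there is a unique $\lambda(r)>0$ with $w(Y)=H(1/r)$, and it is continuous and increasing in $r$.

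For this solution $w>0$ on $(0,Y)$, by the preceding observation. Moreover $w\le H(1/M)$, since near a larger interior maximum we would have $w_{yy}=M-b>0$. So it is a right arc. Conversely, every right arc with $\rho\le M$ arises in this way. As $M$ is arbitrary, the lemma follows, with $P_+(1)\ge0$ given by Lemma \ref{sonic}(ii).
\end{proof}

\begin{theorem}\label{exist}
For every $\tau>0$ and $x_0\in(0,1)$ there is a transonic solution with transition point $x_0$. Let $p_0=\max\{p:L(p)=x_0\}$. If $P(x_0;p_0)<0$, there is a shock solution with transition point $x_0$.
\end{theorem}

\begin{proof}
The first jump condition says that $\rho(x_0^+)=u(x_0^-)$. By Lemmas \ref{left} and \ref{right}, the transonic solutions with transition point $x_0$ therefore correspond one-to-one to the $p$ with $L(p)\ge x_0$ at which
\begin{equation}\label{m}
m(p):=P(x_0;p)-P_+\big(U(w(x_0;p))\big)
\end{equation}
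vanishes. We have $L(p)>x_0$ for $p>p_0$. The function $m$ is continuous, and
\[
m(p_0)=P(x_0;p_0)-P_+(1)\le0,\qquad m(p)\ge p-\ob-P_+(1)\to\infty .
\]
So $m$ has a zero $p\ge p_0$. If $P(x_0;p_0)<0$, then $p>p_0$, and hence $u(x_0^-)>1$.
\end{proof}

\subsection{Shocks and $C^1$ transitions}\label{sec:type}

In the interior of a left or right arc, define
\[
\sigma=\alpha-\frac{P}{u-1},\qquad K=(b-\rho)(1+\rho),\qquad \frac{d}{ds}=a(u)\frac{d}{dx}.
\]
On both kinds of arc, $s$ increases towards the inner end. From \eqref{S} we get $w_x=-\sigma(u-1)$ and $u_x=-\sigma u/(u+1)$. Differentiating $\sigma$ then gives
\begin{equation}\label{Ric}
\sigma_s=\sigma^2-\alpha\sigma+K,\qquad (u-1)_s=-\sigma(u-1),\qquad \rho_x=\frac{\sigma}{u(u+1)} .
\end{equation}
By Lemma \ref{sonic}, $\sigma\to-\infty$ at the outer end. We shall use the elementary relations
\begin{equation}\label{K}
K\le\frac{(b+1)^2}4,\qquad K=2(b-1)+(\rho-1)(b-2-\rho).
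\end{equation}

\begin{lemma}\label{barrier}
Let $0<\varepsilon\le\frac12$. If $K\le\varepsilon(1-\varepsilon)\alpha^2$ a.e.\ on a left or right arc, then $\sigma<\varepsilon\alpha$ in its interior. If in addition the inner end is sonic, then $P=0$ there.
\end{lemma}

\begin{proof}
We have $\sigma_s\le(\sigma-\varepsilon\alpha)(\sigma-(1-\varepsilon)\alpha)$. So $\sigma-\varepsilon\alpha$, which is negative near the outer end, stays negative by Gronwall's inequality. Thus $P$ has the sign of $u-1$ in the interior. The last claim now follows from Lemma \ref{sonic}.
\end{proof}

\begin{lemma}\label{local}
Suppose that $u=1$ and $P=0$ at the inner end $x_0$ of a left or right arc. Then $\alpha^2\ge8\beta$. If $b$ is continuous at $x_0$, then as $x\to x_0$, $\rho_x$ tends to one of the numbers
\[
k_\pm(\alpha)=\tfrac14\Big(\alpha\pm\sqrt{\alpha^2-8(b(x_0)-1)}\Big),
\]
which are then real. The limit is $k_-$ if $\sigma\le\alpha/2$ near $x_0$.
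\end{lemma}

\begin{proof}
Near $x_0$ the function $P$ is strictly decreasing, so $P/(u-1)>0$ and $\sigma<\alpha$. Then $(\ln|u-1|)_s>-\alpha$, so $s\to\infty$ as $x\to x_0$. Also $K\ge2\beta-o(1)$.

If $\alpha^2<8\beta$, then $\sigma_s$ is bounded below by a positive constant for large $s$. This contradicts $\sigma<\alpha$. In any case $\sigma_s\ge\beta$ for large $s$ whenever $\sigma\le0$, so eventually $0<\sigma<\alpha$.

Let $b$ be continuous at $x_0$, so that $K\to K_0=2(b(x_0)-1)$. Near any level that is not a root of $z^2-\alpha z+K_0$, the derivative $\sigma_s$ has a fixed sign and is bounded away from zero for large $s$. So $\sigma$ can neither oscillate across such a level nor converge to it. Therefore $\sigma$ converges to a root, and $\rho_x$ converges to half of that root.
\end{proof}

By Lemma \ref{sonic}, every continuous transonic solution has $P(x_0)=0$, so Lemma \ref{local} applies to both of its arcs.

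\begin{theorem}\label{type}
If $8\tau^2\beta>1$, every transonic solution is a shock solution. If $\tau(\ob+1)\le1$, every transonic solution is continuous.
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{local}. In the second case $K\le\alpha^2/4$ by \eqref{K}. At a shock, Lemma \ref{barrier} would give $P(x_0^-)>0>P(x_0^+)$, contrary to the jump condition.
\end{proof}

\begin{theorem}\label{const}
Let $b>1$ be constant and $\alpha^2\ge8(b-1)$. Then there is a $C^1$ transonic solution with transition point $x_0$ for all $x_0$ near $0$ if $b\le3$, and for all $x_0$ near $1$ if $b\ge3$.
\end{theorem}

\begin{proof}
Take a left arc on $[0,x_0]$ and the right arc on $[x_0,1]$, both sonic at $x_0$. It suffices to show that $\sigma<\alpha/2$ on both. For then $P(x_0)=0$ on both sides as in Lemma \ref{barrier}, and both one-sided slopes equal $k_-$ by Lemma \ref{local}.

By \eqref{K}, $K\le2(b-1)\le\alpha^2/4$ on the right arc if $b\le3$, and on the left arc if $b\ge3$. Lemma \ref{barrier} applies to that arc.

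The other arc has small length $\ell$. If it is the left arc, then $P(x_0)\le0$ and $P_x\ge-b$ give $w_x\le P\le b\ell$. If it is the right arc, then $P(x_0)\ge0$ gives $w_x\ge P\ge-b\ell$. In either case $w\le b\ell^2$, so $v=|u-1|$ is uniformly small. By \eqref{K}, $K\le\alpha^2/4+C_0v$ with $C_0=C_0(b)>0$. Put $C=4C_0/\alpha$ and $\theta=\sigma-\alpha/2+Cv$. At a zero of $\theta$, \eqref{Ric} gives
\[
\theta_s\le C^2v^2+C_0v-Cv\Big(\frac\alpha2-Cv\Big)=v(2C^2v-C_0)<0
\]
if $\ell$ is small enough. Since $\theta$ is negative near the outer end, it stays negative.
\end{proof}

\subsection{Uniqueness for $\tau\le1$ and the critical relaxation time}

\begin{theorem}\label{small}
If $\tau\le1$, there is exactly one interior supersonic solution, and exactly one transonic solution for each transition point.
\end{theorem}

\begin{proof}
Let $(w_i,P_i)$ solve \eqref{shoot} with $p_1>p_2$. Put $\varphi=w_1-w_2$, $\psi=P_1-P_2$ and $U_i=U(w_i)$. Then
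\[
(x\psi-\varphi)_x=(U_1-U_2)\Big(\alpha-\frac{x}{U_1U_2}\Big).
\]
For small $x>0$ we have $\varphi>0$, and the right side is positive. Since $\alpha\ge1$, it is nonnegative as long as $\varphi\ge0$ and $x\le1$. Thus $x\psi>\varphi$ up to and including a first zero of $\varphi$ in $(0,1]$. At such a zero $\varphi_x=\psi>0$, which is impossible.

Hence $w(x;p)$ and $P(x;p)$ are strictly increasing in $p$ for $0<x\le1$. So $L(p)=1$ has only one solution. By Lemma \ref{right}, the function $m$ in \eqref{m} is strictly increasing.
\end{proof}

\begin{theorem}\label{crit}
For fixed $x_0$, the set of $\tau\in(0,1]$ for which the transonic solution is continuous is an interval $(0,\tau_c]$. If $\tau<\tau_c$ and $b$ is continuous at $x_0$, the solution is $C^1$ and satisfies \eqref{slope}.
\end{theorem}

\begin{proof}
The set is nonempty by Theorem \ref{type}.

\emph{Step 1. Closedness.} A continuous solution has $P(x_0)=0$ and $P_x\ge-\ob$. As in the proof of Theorem \ref{const}, this gives $0\le w\le\ob$. So $w$ and $P$ are uniformly Lipschitz when $\alpha$ is bounded. By the Arzel\`a--Ascoli theorem, the set is closed in $(0,1]$.

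\emph{Step 2. Comparison.} Let $1\le\alpha_1<\alpha_2$, and suppose that the solution $(w_1,P_1)$ for $\alpha_1$ is continuous. Let $(w_2,P_2)$ denote the left and right arcs for $\alpha_2$ that are sonic at $x_0$. Put $\varphi=w_2-w_1$ and $\psi=P_2-P_1$. We claim that $\varphi$ cannot be positive on a one-sided punctured neighbourhood of $x_0$.

Suppose that $\varphi>0$ on $(x_1,x_0)$ and $\varphi(x_1)=0$, where $x_1\ge0$. On this interval
\begin{align*}
\big((x-x_1)\psi-\varphi\big)_x&=-(x-x_1)\frac{u_2-u_1}{u_1u_2}+\alpha_2(u_2-1)-\alpha_1(u_1-1)\\
&\ge(\alpha_2-1)(u_2-u_1)>0 .
\end{align*}
Integration gives $P_2(x_0^-)=\psi(x_0^-)>0$, contrary to Lemma \ref{sonic}.

Suppose instead that $\varphi>0$ on $(x_0,x_1)$ and $\varphi(x_1)=0$, where $x_1\le1$. Then $\psi(x_0^+)\ge0$ and $\psi_x=\rho_2-\rho_1>0$. So
\[
\varphi_x(x_1)=\psi(x_1)+(\alpha_2-\alpha_1)(1-u_1(x_1))>0,
\]
which is impossible. This proves the claim.

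\emph{Step 3. Conclusion.} We have $w_1=o(|x-x_0|)$, so the claim forces $P_2(x_0^\pm)=0$. Hence the two arcs form a continuous solution for $\alpha_2$, and the set is an interval.

Now let $b$ be continuous at $x_0$. On each side, $w_i=(k_i^2+o(1))(x-x_0)^2$, where $k_i>0$ is the one-sided slope from Lemma \ref{local}. The claim gives $k_2\le k_1\le k_+(\alpha_1)<k_+(\alpha_2)$. So $k_2=k_-(\alpha_2)$ on both sides.
\end{proof}

\subsection{Uniqueness for $8\tau^2(\ub-1)>1$}

In view of Theorem \ref{small}, we assume in this subsection that $\alpha<1$ and $\alpha^2<8\beta$. Differentiating $f$ in \eqref{q} gives, for $u\ne1$,
\begin{equation}\label{fu}
-\frac{a^2}{a'}\,f_u=Aq^2+\alpha q+b-1+D,
\end{equation}
where
\[
D=\frac{(1-\rho)^2}{1+\rho^2},\qquad A=\frac{1+4\rho^2-\rho^4}{1+\rho^2}=2-(1+\rho)^2D .
\]
For $0<\rho\le\sqrt3$ we have $A\ge1$ and $(1+\rho)^2<8$. In this range the right side of \eqref{fu} is at least
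\begin{equation}\label{pos}
\frac{\alpha^2}8+D-\frac{\alpha^2}{4A}=D\Big(1-\frac{\alpha^2(1+\rho)^2}{8A}\Big)>0 .
\end{equation}
So \eqref{q} obeys a maximum principle on supersonic arcs. On subsonic arcs the variable must be changed where the density is large. Let
\[
\Phi(\rho)=-\frac1\rho\quad(1\le\rho\le\sqrt3),\qquad \Phi'(\rho)=\frac1{\sqrt3\,\rho}\quad(\rho\ge\sqrt3),
\]
with $\Phi$ continuous. Put $Z=u$ on left arcs and $Z=\Phi(\rho)$ on right arcs.

\begin{lemma}\label{mp}
Take two left arcs, or two right arcs, with the same inner end $x_0$. If $Z_1(x_0)\ge Z_2(x_0)$, then $Z_1\ge Z_2$ throughout. If $Z_1(x_0)>Z_2(x_0)$ and neither arc is sonic at $x_0$, then $(Z_1-Z_2)_x(x_0)$ is positive for left arcs and negative for right arcs.
\end{lemma}

\begin{proof}
\emph{Step 1. The equation on right arcs.} Let $\mu=\min\{\rho,\sqrt3\}$ and $G=(1-\rho^{-2})\mu$. Then $w_x=GZ_x$, and \eqref{S} gives, almost everywhere,
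\[
Z_{xx}+g(x,\rho,Z_x)=0,\qquad g(x,\rho,z)=\frac{\rho\mu G'(\rho)z^2-\alpha\mu z/\rho+b-\rho}{G(\rho)} .
\]
On the set $\{\rho=\sqrt3\}$ we have $Z_x=0$ a.e., so either one-sided value of $G'$ may be used there.

We check that $g$ is strictly decreasing in $\rho>1$. For $\rho<\sqrt3$ we have $g=-f(x,1/\rho,-z)$, so $g_\rho=f_u/\rho^2<0$ by \eqref{pos}. At $\rho=\sqrt3$ the coefficient $G'$ jumps down from $4/3$ to $2/3$. For $\rho>\sqrt3$ put $y=\sqrt3z$. Then $\sqrt3g=(2y^2-\alpha\rho y+\rho^2(b-\rho))/(\rho^2-1)$, and
\begin{align*}
-\sqrt3(\rho^2-1)^2g_\rho&=4\rho y^2-\alpha(\rho^2+1)y+2(b-1)\rho+\rho(\rho-1)^2(\rho+2)\\
&\ge\Big(2\beta-\frac{\alpha^2}4\Big)\rho+(\rho-1)^2\Big(\rho(\rho+2)-\frac{\alpha^2(\rho+1)^2}{16\rho}\Big)>0 .
\end{align*}
Here we minimized over $y$ and used $(\rho^2+1)^2=4\rho^2+(\rho^2-1)^2$.

\emph{Step 2. The maximum principle.} Suppose that at a point $\bar x$ neither arc is sonic, $Z_1>Z_2$, and $Z_{1,x}=Z_{2,x}$. The bounds on $f_u$ and $g_\rho$ are locally uniform, and $f$ and $g$ are locally Lipschitz in their last argument. So there are $c,C>0$ such that, near $\bar x$,
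\[
(Z_1-Z_2)_{xx}\ge c\,(Z_1-Z_2)-C|Z_{1,x}-Z_{2,x}|>0\quad\text{a.e.}
\]
Thus $\bar x$ is not a local maximum of $Z_1-Z_2$, even from one side. Arcs are not sonic in their interior, and $Z_1=Z_2$ at the outer end. Hence a positive maximum of $Z_1-Z_2$, or of $Z_2-Z_1$, can occur only at $x_0$. If neither arc is sonic there, the derivative at such a maximum cannot vanish. This proves both claims.
\end{proof}

Fix $x_0\in(0,1)$. Let $I$ be the set of $r>1$ for which some left arc on $[0,x_0]$ has $u(x_0)=r$. It is an interval by Lemma \ref{left}. For each $r\in I$ the arc is unique by Lemma \ref{mp}, and we write $P_-(r)$ for its value $P(x_0)$.

\begin{lemma}\label{large}
$P_-$ is strictly increasing on $I\cap[\sqrt3,\infty)$.
\end{lemma}

\begin{proof}
Let $r_1>r_2\ge\sqrt3$, and put $\varphi=w_1-w_2$ and $\psi=P_1-P_2$. Then $\varphi\ge0$ by Lemma \ref{mp}. Since the arcs are distinct, $\psi(0)=\varphi_x(0)>0$. From $\psi_x\le0$ and $\varphi_x\le\psi$ we get $\varphi\le\psi(0)x$.

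The function $c(w)=-(1/U)'(w)=1/(U(U^2-1))$ is decreasing, so $-\psi_x\le c(w_2)\varphi$. By Lemma \ref{sonic}, $w_2$ is concave until it reaches its maximum and decreases afterwards. Hence $w_2(x)\ge Wx/x_0$, where $W=H(\sqrt3)=1-\frac12\ln3$. Therefore
\[
1-\frac{\psi(x_0)}{\psi(0)}\le\int_0^{x_0}x\,c\Big(\frac{Wx}{x_0}\Big)dx\le\frac{x_0^2}W\int_0^Wc(w)\,dw=x_0^2\,\frac{1-1/\sqrt3}{1-\frac12\ln3}<1,
\]
because $\frac12\ln3<0.55<1/\sqrt3$. So $\psi(x_0)>0$.
\end{proof}

\begin{theorem}\label{weak}
If $\alpha<1$ and $\alpha^2<8\beta$, there is exactly one interior supersonic solution, and exactly one transonic solution for each transition point.
\end{theorem}

\begin{proof}
The first claim is Lemma \ref{mp} for left arcs with inner end $1$.

By Theorem \ref{type}, every transonic solution is a shock solution. So the solutions with transition point $x_0$ correspond to the zeros in $I$ of $\Delta=P_--P_+$. Let $q_-(r)$ be the value of $u_x(x_0)$ on the left arc with $u(x_0)=r$, and let $q_+(r)$ be its value on the right arc with $u(x_0)=1/r$. Since $P=a(u)u_x+\alpha(u-1)$ and $a(1/r)=-a(r)$,
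\[
\Delta(r)=a(r)\big(q_-(r)+q_+(r)+\alpha\big).
\]
By Lemma \ref{mp}, $q_-$ is strictly increasing. So is $q_+$ on $(1,\sqrt3]$, because $Z_x(x_0)=-q_+$ in that range. Thus $\Delta/a$ is strictly increasing on $I\cap(1,\sqrt3]$. By Lemmas \ref{right} and \ref{large}, $\Delta$ is strictly increasing on $I\cap[\sqrt3,\infty)$.

Each of these two sets therefore contains at most one zero. Zeros on both sides of $\sqrt3$ would give both $\Delta(\sqrt3)>0$ and $\Delta(\sqrt3)<0$. So there is at most one zero, and Theorem \ref{exist} provides one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Part 1 is Theorem \ref{exist}. Part 2 follows from Theorems \ref{small} and \ref{weak}. Part 3 follows from Theorems \ref{type} and \ref{crit}; note that if $\tau>1$ and \eqref{U} holds, Theorem \ref{type} gives a shock. Part 4 follows from Theorems \ref{type} and \ref{const}.
\end{proof}

\section{The case of nearly sonic doping profile}

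When $b$ is close to $1$ and $\tau$ is large, supersonic arcs of very small amplitude return to the sonic state slowly, while somewhat larger ones return quickly. So the length $L(p)$ is not monotone. The next lemma quantifies this.

\begin{lemma}\label{length}
Let $\alpha\le1/3$. Consider a left arc on $[0,L]$ with $u(L)=1$, and put $n=u-1$ and $N=\max n$.
\begin{enumerate}
\item[(i)] If $N\ge6\alpha^2$, then $P(L)<0$, and $u_x\le-\alpha$ at all interior points after the maximum where $n\le N/2$. If also $N\le1$, then $L\le\frac52\sqrt{6N}$.
\item[(ii)] If $N\le6\alpha^2$, then $L\le18\alpha+\alpha(1+N)\ln(1+N/\beta)$.
\item[(iii)] If $0<\varepsilon\le\frac12$ and $\max\{N,\ob-1\}\le\varepsilon\alpha^2/8$, then $P(L)=0$ and
\[
L\ge(1-\varepsilon)\alpha\ln\Big(1+\frac N{\ob-1}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_m$ be the maximum point of $u$, so that $P(x_m)=\alpha N$. Put $\gamma=1/(2(2+N))$. We use $a=n(u+1)/u$, $a'\ge1$ and $b-1/u\ge\beta+n/u$. On $(0,x_m)$, \eqref{q} gives $-q_x\ge1/(u+1)\ge2\gamma$. Hence
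\begin{equation}\label{up}
x_m\le\sqrt{N/\gamma},\qquad\text{and}\qquad 1/\gamma\le6\ \text{ if }N\le1 .
\end{equation}

(i) Where $n\ge N/2$ we have $n/u\ge N/(2+N)\ge2\alpha^2$. There
\[
-aq_x\ge\frac nu-\frac{\alpha^2}4\ge\frac n{2u},\qquad\text{so}\qquad -q_x\ge\gamma .
\]
After $x_m$, the level $n=N/2$ is therefore reached within distance $\sqrt{N/\gamma}$, and at that point $q\le-\sqrt{\gamma N}\le-\alpha$. By \eqref{q}, $q$ is strictly decreasing near any point where $q\le-\alpha$. So $q\le-\sqrt{\gamma N}$ on the rest of the arc, whose length is thus at most $\frac12\sqrt{N/\gamma}$. On that part $P=aq+\alpha n\le\alpha(n-a)<0$, and $P$ is decreasing, so $P(L)<0$. Adding the three lengths gives the bound on $L$.

(ii) By \eqref{up}, $x_m\le6\alpha$. After $x_m$ we have $P\le\alpha n$, so
\[
-P_x\ge\beta+\frac{P}{\alpha(1+N)} .
\]
Hence $P$ reaches zero within distance $\alpha(1+N)\ln(1+N/\beta)$. Once $P\le0$ we have $q\le-\alpha n/a\le-\alpha/2$. So the remaining length is at most $2N/\alpha\le12\alpha$.

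(iii) Here $K\le2(\ob-1+N)\le\varepsilon(1-\varepsilon)\alpha^2$. Lemma \ref{barrier} gives $P(L)=0$ and $P\ge(1-\varepsilon)\alpha n$. Therefore
\[
-P_x\le\ob-1+\frac{P}{(1-\varepsilon)\alpha}.
\]
Integrating from $x_m$ to $L$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\emph{Step 1. Coexistence.} Assume the hypotheses of Part 1. Let $p_1$ be the least $p$ with $N(p)=\alpha^2/16$. By Lemma \ref{length}(iii) with $\varepsilon=\frac12$,
\[
L(p_1)\ge\frac\alpha2\ln\frac{\alpha^2}{16(\ob-1)}>x_0 .
\]
So $L(p)=x_0$ for some $p<p_1$, and $P(x_0;p)=0$ by the same lemma. On right arcs, \eqref{K} gives $K\le2(\ob-1)\le\alpha^2/4$, so $P_+(1)=0$ by Lemma \ref{barrier}. These two arcs form a continuous solution.

Let $p_2$ be the largest $p$ with $N(p)=6\alpha^2$. By Lemma \ref{length}(i), $L(p_2)\le15\alpha<x_0$. Hence the number $p_0$ in Theorem \ref{exist} exceeds $p_2$. Then $N(p_0)>6\alpha^2$, and so $P(x_0;p_0)<0$. Theorem \ref{exist} gives a shock solution.

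\emph{Step 2. Three supersonic solutions for $\kappa>1$.} Choose $\varepsilon\in(0,\frac12]$ with $(1-\varepsilon)\kappa>1$. Let $p_1<p_2$ be the least values of $p$ with $N(p)=\varepsilon\alpha^2/8$ and $N(p)=6\alpha^2$ respectively. For large $\tau$, Lemma \ref{length} gives
\[
L(p_1)\ge(1-\varepsilon)\Big(\kappa+\alpha\ln\frac{\varepsilon\alpha^2}8\Big)>1,\qquad L(p_2)\le15\alpha<1 .
\]
Since $L(0^+)=0$ and $L(\infty)=\infty$, the equation $L(p)=1$ has a solution in each of $(0,p_1)$, $(p_1,p_2)$ and $(p_2,\infty)$.

\emph{Step 3. Uniqueness for $\kappa<1$.} If an interior supersonic solution has $N\le6\alpha^2$, Lemma \ref{length}(ii) gives
\[
1\le18\alpha+\alpha(1+6\alpha^2)\ln(1+e^{\kappa\tau}).
\]
The right side tends to $\kappa<1$ as $\tau\to\infty$. So for large $\tau$ every solution has $N>6\alpha^2$, and then $N\ge1/40$ by Lemma \ref{length}(i).

Let $u_1$, $u_2$ be two solutions, and suppose that $u_1-u_2$ has a positive maximum at $\bar x$. Put $q=u_{1,x}(\bar x)=u_{2,x}(\bar x)$. We claim that, for this $q$, the right side of \eqref{fu} is at least $\beta$ for all $u\ge u_2(\bar x)$. Recall that $A\ge1$, and note that $D$ increases with $u>1$.
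\begin{itemize}
\item If $u_2(\bar x)\ge1+\frac1{80}$, then $D>\alpha^2/4$ for large $\tau$, so $Aq^2+\alpha q+D>0$.
\item Otherwise Lemma \ref{length}(i), applied to $u_2$, gives $q>0$ or $q\le-\alpha$. So $Aq^2+\alpha q\ge0$.
\end{itemize}
This proves the claim. As in Step 2 of the proof of Lemma \ref{mp}, $u_1-u_2$ is then strictly convex near $\bar x$, a contradiction. By symmetry $u_1=u_2$.
\end{proof}

\section{Concluding remarks}

The multiplier used in Theorem \ref{small} also applies to supersonic doping. It extends the non-existence range $\tau<1/3$ in Theorem 1.2 of \cite{LMZZ} to $\tau\le1$.

\begin{proposition}
Let $0<b\le1$ and $\tau\le1$. Then \eqref{EP} has no interior supersonic solution and no transonic solution with $\rho<1$ somewhere.
\end{proposition}

\begin{proof}
Let $[0,\ell]$ carry the supersonic arc, on which $u\not\equiv1$. Integrating $(xP-w)_x$ gives
\[
\ell P(\ell)=w(\ell)+\int_0^\ell\big[x(\rho-b)+\alpha(u-1)\big]dx\ge\int_0^\ell(u-1)\Big(\alpha-\frac xu\Big)dx>0 .
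\]
On a subsequent subsonic arc $P$ is nondecreasing. So in either case $w_x(1)=P(1)>0$. This is incompatible with $w\ge0=w(1)$.
\end{proof}

For $\ub\ge9/8$, Theorem \ref{main1} and the uniqueness of the subsonic solution account for all solutions of \eqref{EP} and all $\tau>0$, although $\tau_c$ is in general not explicit. In the remaining region, where $\tau>1$ and $8\tau^2(\ub-1)\le1$, a transonic solution still exists for every $x_0$, and Theorem \ref{main2} shows that uniqueness can fail. We have not determined the exact number of solutions there. We have also not treated isentropic pressure laws.

\begin{thebibliography}{99}
\bibitem{AMPS} U. Ascher, P. Markowich, P. Pietra and C. Schmeiser, A phase plane analysis of transonic solutions for the hydrodynamic semiconductor model, \emph{Math. Models Methods Appl. Sci.} 1 (1991), 347--376.
\bibitem{B} K. Bl{\o}tekj{\ae}r, Transport equations for electrons in two-valley semiconductors, \emph{IEEE Trans. Electron Devices} 17 (1970), 38--47.
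\bibitem{CMZZ20} L. Chen, M. Mei, G. Zhang and K. Zhang, Steady hydrodynamic model of semiconductors with sonic boundary and transonic doping profile, \emph{J. Differential Equations} 269 (2020), 8173--8211.
\bibitem{CMZZ22} L. Chen, M. Mei, G. Zhang and K. Zhang, Transonic steady-states of Euler--Poisson equations for semiconductor models with sonic boundary, \emph{SIAM J. Math. Anal.} 54 (2022), 363--388.
\bibitem{DM} P. Degond and P. Markowich, On a one-dimensional steady-state hydrodynamic model for semiconductors, \emph{Appl. Math. Lett.} 3 (1990), 25--29.
\bibitem{FHM} Y.-H. Feng, H. Hu and M. Mei, Structural stability of interior subsonic steady-states to hydrodynamic model for semiconductors with sonic boundary, arXiv:2204.01236.
\bibitem{FMZ} Y.-H. Feng, M. Mei and G. Zhang, Nonlinear structural stability and linear dynamic instability of transonic steady-states to hydrodynamic model for semiconductors, \emph{J. Differential Equations} 344 (2023), 131--171.
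\bibitem{G} I. M. Gamba, Stationary transonic solutions of a one-dimensional hydrodynamic model for semiconductors, \emph{Comm. Partial Differential Equations} 17 (1992), 553--577.
\bibitem{HR} K. P. Hadeler and F. Rothe, Travelling fronts in nonlinear diffusion equations, \emph{J. Math. Biol.} 2 (1975), 251--263.
\bibitem{LMZZ} J. Li, M. Mei, G. Zhang and K. Zhang, Steady hydrodynamic model of semiconductors with sonic boundary, arXiv:1610.09595 (theorem numbers refer to this version). Published in two parts: \emph{SIAM J. Math. Anal.} 49 (2017), 4767--4811, and 50 (2018), 718--734.
\bibitem{SLi} S. Li, M. Mei, K. Zhang and G. Zhang, Optimal regularity of subsonic steady-states solution of Euler--Poisson equations for semiconductors with sonic boundary, arXiv:2409.00990.
\bibitem{LRXX} T. Luo, J. Rauch, C. Xie and Z. Xin, Stability of transonic shock solutions for one-dimensional Euler--Poisson equations, \emph{Arch. Ration. Mech. Anal.} 202 (2011), 787--827.
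\bibitem{LX} T. Luo and Z. Xin, Transonic shock solutions for a system of Euler--Poisson equations, \emph{Commun. Math. Sci.} 10 (2012), 419--462.
\bibitem{PV} Y.-J. Peng and I. Violet, Example of supersonic solutions to a steady state Euler--Poisson system, \emph{Appl. Math. Lett.} 19 (2006), 1335--1340.
\bibitem{WMZZ} M. Wei, M. Mei, G. Zhang and K. Zhang, Smooth transonic steady states of hydrodynamic model for semiconductors, \emph{SIAM J. Math. Anal.} 53 (2021), 4908--4932.
\end{thebibliography}

\end{document}
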